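\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\capa}{\operatorname{cap}}

\title{\normalsize\textbf{THE FRONT OF GRADIENT PERCOLATION FOR THE GAUSSIAN FREE FIELD\\ IN DIMENSION THREE AND HIGHER}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study gradient percolation for the Gaussian free field on the cable system of $\Z^d$, $d\geq3$, that is, the set where the field exceeds a linear function of slope $1/N$. We prove that the unbounded clusters penetrate the subcritical region over a distance $N^{2/d+o(1)}$ if $d\leq 6$, and $N^{1/3+o(1)}$ if $d\geq6$. For this model, this establishes in every dimension the scaling law of Sapoval, Rosso and Gouyet, which Nolin proved for independent percolation in the plane. In dimension three we obtain exact asymptotics: over a window of size $N$, the highest point of the front lies at height $(1+o(1))(\frac{12}{\pi}N^2\log N\log\log N)^{1/3}$. The proofs rest on a formula expressing the density profile through the electrostatic energy of a critical cluster in a uniform field.
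\end{abstract}

\section{Introduction}

In gradient percolation the parameter varies slowly in space, by an amount $1/N$ per lattice spacing, and takes its critical value on a hyperplane. The infinite cluster lives on the supercritical side, and one asks how far it advances into the subcritical one. The model was introduced by Sapoval, Rosso and Gouyet \cite{SRG} to describe diffusion fronts; see \cite{RGS} for three dimensions. Their scaling argument equates the penetration depth with the correlation length at that depth. If $\nu$ denotes the correlation length exponent, it predicts that
\begin{equation}\label{eq:pred}
\text{the leading edge of the infinite cluster has width } N^{\frac{\nu}{1+\nu}} .
\end{equation}
Nolin \cite{Nolin} proved this, with exponent $4/7$, for site percolation on the triangular lattice. We know of no proof of \eqref{eq:pred} for a model in dimension three, four or five. For Bernoulli percolation on $\Z^3$, polynomial decay of the critical one-arm probability was only obtained very recently \cite{Feng}, and $\nu$ is not known to exist.

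This article proves \eqref{eq:pred}, in all dimensions $d\geq3$, for the bond percolation model of Lupu \cite{Lupu} given by the excursion sets of the free field on the cable system. The homogeneous version of this model has been analysed at and near criticality in \cite{DW,DPR1,DPR2,CD1,CD2}. In dimension three we go well beyond the exponent, and locate the highest point of the front up to a factor $1+o(1)$.

We now describe the results. The cable system $\tZ^d\subset\R^d$ is the union of the unit segments joining neighbouring points of $\Z^d$. Let $\varphi$ be the Gaussian free field on $\tZ^d$, normalised so that its covariance $g(x,y)$ on $\Z^d$ is the expected number of visits to $y$ of simple random walk started at $x$. Write $\h(x)=x_1$ for the height of $x\in\tZ^d$, and set
\begin{equation}\label{eq:model}
\mathcal C_N=\text{the union of the unbounded components of }\{x\in\tZ^d:\varphi_x>\h(x)/N\}.
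\end{equation}
In discrete terms, given $(\varphi_x)_{x\in\Z^d}$ one opens the edges $\{x,y\}$ independently, with probability $1-\exp\{-\frac1d(\varphi_x-x_1/N)_+(\varphi_y-y_1/N)_+\}$. The critical level of the homogeneous model is $0$, so the subcritical region is $\{\h>0\}$. The position of the front over a window of size $N$ is
\[
H_N=\sup\{x_1:\ x\in\mathcal C_N\cap\Z^d,\ |x_i|\leq N\text{ for }2\leq i\leq d\}.
\]
Throughout the article,
\begin{equation}\label{eq:ell}
D=d\wedge6,\qquad \ell=N^{2/D}.
\end{equation}
Thus $\ell$ is the length in \eqref{eq:pred} for $\nu=2/(d-2)$ when $d\leq6$, and for the mean-field value $\nu=1/2$ when $d\geq6$.

\begin{The}[$d\geq3$]\label{T:front}
There is $c>0$ such that, for every $\delta>0$,
\[
\lim_{N\to\infty}\P\big(c\ell\leq H_N\leq \ell N^{\delta}\big)=1 .
\]
\end{The}

\begin{The}[$d=3$]\label{T:sharp}
As $N\to\infty$,
\[
\frac{H_N}{N^{2/3}(\log N\log\log N)^{1/3}}\longrightarrow\Big(\frac{12}{\pi}\Big)^{1/3}\quad\text{in probability.}
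\]
\end{The}

These results concern the extreme point of the front. Its typical shape is described by the profile
\[
p_N(z)=\P\big(0\text{ lies in an unbounded component of }\{\varphi>(z+\h)/N\}\big),\qquad z\in\R .
\]
This function is non-increasing, and for integer $z$ it is the density of $\mathcal C_N$ at height $z$. To state a formula for it, let $\En(u)=\frac1{2d}\int_{\tZ^d}|u'|^2$ be the Dirichlet form of the field. For a compact set $K$ and a function $f$, let $\capa_f(K)$ be the least value of $\En(u)$ among functions which equal $f$ on $K$ and vanish at infinity. For $f=1$ this is the usual capacity $\capa(K)$. Finally, let $\K$ be the closure of the component of the origin in the critical excursion set $\{\varphi>0\}$.

\begin{The}[$d\geq3$]\label{T:profile}
For all $N\geq1$ and $z\in\R$,
\begin{equation}\label{eq:formula}
p_N(z)=\P(\varphi_0>z/N)-\E\Big[\exp\Big\{-\frac{\capa_{z+\h}(\K)}{2N^2}\Big\}1\{\K\neq\emptyset\}\Big].
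\end{equation}
In particular,
\begin{equation}\label{eq:reflection}
p_N(-z)=p_N(z)+\P(|\varphi_0|<z/N),\qquad z\geq0 .
\end{equation}
Moreover, there is $c_1>0$ such that
\begin{align}
p_N(z)&\geq c\,\ell/N, &&\text{for } z\leq c_1\ell,\label{eq:plower}\\
p_N(z)&\leq C(\ell/N)(1+z/\ell)^{1-D/2}, &&\text{for } z\geq0,\text{ if }d\neq6,\label{eq:pupper}\\
p_N(z)&\leq C(\delta)\exp\{-z^{c(\delta)}\}, &&\text{for } z\geq\ell N^\delta,\ \delta>0.\label{eq:ptail}
\end{align}
If $d=6$, then $p_N(0)=N^{-2/3+o(1)}$.
\end{The}

The last term in \eqref{eq:reflection} is the density of the infinite cluster of the homogeneous model at level $-z/N$, see \cite{DW} and \cite[Corollary 1.2]{DPR1}. Hence the profile exceeds the local homogeneous density by exactly $p_N(|z|)$, on both sides of the critical plane. By \eqref{eq:plower} and \eqref{eq:pupper}, if $d\neq6$ this excess has size $\ell/N$ and decays on the scale $\ell$. In dimension three, the density on the critical plane is therefore of order $N^{-1/3}$.

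Let us comment on the proofs. The law of a bounded cluster above a harmonic level $f$ is the critical law, weighted by $e^{-\capa_f/2}$; see Proposition~\ref{P:tilt}. For constant $f$ this is \cite[Lemma 3.1]{DPR1}, and our proof uses the same two tools, the Cameron--Martin formula and the strong Markov property. Positive harmonic levels can be reached by the Doob transforms of \cite{Pre1}, and related changes of measure for planar local sets appear in \cite{ALS}. Here it is essential that $f$ changes sign. The weighted law has a mass defect, and this defect is $p_N$.

The weight involves the energy $\capa_\h$, whose law is not explicit. The main difficulty is to show that a long critical cluster cannot have small energy. Deterministic capacity bounds lose a logarithmic factor in dimension three and a power in higher dimensions. We use instead Dynkin's isomorphism, by which a cluster containing two given points also contains a Brownian path between them; a much finer statement of this kind is Werner's switching identity \cite{Werner}. Successive pieces of this path give many independent opportunities to gain energy. In dimension three the path alone yields the sharp constant. The role played there by the capacity of thin tubes is familiar from \cite{GRS}, which treats a fixed off-critical level, and from \cite{Pre2}.

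Our arguments use that the field equals the level on the boundary of a cluster. They say nothing about \eqref{eq:pred} for Bernoulli percolation or for the site model given by the discrete free field. We also leave open the logarithmic corrections to $H_N$ for $d\geq4$.

The article is organised as follows. Section~\ref{S:tilt} gathers known results and proves the change of level formula. Section~\ref{S:profile} deduces Theorem~\ref{T:profile}, except for \eqref{eq:ptail}. Section~\ref{S:energy} bounds the energy of long critical clusters from below, and Section~\ref{S:upper} turns these bounds into connectivity estimates, including \eqref{eq:ptail}. Section~\ref{S:lower} constructs long paths in dimension three at the optimal cost. Theorems~\ref{T:front} and \ref{T:sharp} are proved in Section~\ref{S:end}.

The letters $c,C$ denote positive constants which may change from line to line. They depend on $d$ and on parameters declared to be fixed, but never on $N$ or on a length scale. A quantity is called \emph{negligible} if it is $O(N^{-k})$ for every $k$.

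\section{Cluster energy and change of level}\label{S:tilt}

Let $B(x,r)=\{y\in\tZ^d:|y-x|_\infty\leq r\}$ and $U(x,r)=\{y\in\tZ^d:|y-x|_\infty<r\}$. We call these sets cubes when $x\in\Z^d$ and $r$ is a positive integer. A connected set containing $x$ \emph{reaches distance $r$ from $x$} if it is not contained in $U(x,r)$.

For open $U\subset\tZ^d$, let $\varphi^U$ be the free field with zero boundary condition on $U$. Write $g_U$ for its covariance, $G_U\mu=\int g_U(\cdot,y)\,d\mu(y)$, and $H_0(U)$ for the completion under $\En$ of the Lipschitz functions with compact support in $U$. For compact $K\subset U$, set
\[
\capa^U_f(K)=\min\{\En(u):u\in H_0(U),\ u=f\text{ on }K\}.
\]
We omit $U$ when $U=\tZ^d$, and abbreviate $Q(K)=\capa_\h(K)$. The quantity $\capa_f^U(K)$ is quadratic in $f$, increasing in $K$ and decreasing in $U$. By the Cauchy--Schwarz inequality and the contraction $\En(|u|)\leq\En(u)$,
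\begin{equation}\label{eq:Qlower}
Q(K)\geq\frac{\langle\mu,\h\rangle^2}{\langle\mu,G\mu\rangle},\qquad Q(K)\geq L^2\capa\big(K\cap\{|\h|\geq L\}\big),
\end{equation}
for every non-zero finite measure $\mu$ on $K$ and every $L>0$. If $u=G_U\mu$ for a finitely supported signed measure $\mu$, then $G_{U\setminus K}\mu$ is the orthogonal projection of $u$ onto $H_0(U\setminus K)$. Hence
\begin{equation}\label{eq:pyth}
\langle\mu,G_{U\setminus K}\mu\rangle=\En(u)-\capa^U_u(K).
\end{equation}

A \emph{cluster} of an open set is the closure of one of its components. The \emph{sign clusters} of $\varphi^U$ are the clusters of $\{\varphi^U\neq0\}$. We use the following known results.

\medskip\noindent
\emph{Markov property and loops} \cite{Lupu}. Given the sign cluster $K$ of a vertex and the field on it, the restriction of $\varphi^U$ to $U\setminus K$ has the law of $\varphi^{U\setminus K}$. The sign clusters of $\varphi^U$ are distributed as the closures of the clusters of a Poisson soup of Brownian loops of intensity $1/2$, restricted to the loops contained in $U$. In particular, connection probabilities for sign clusters increase with $U$. On $\tZ^d$ all sign clusters are bounded, and $\P(x\in\K)\leq Cg(0,x)$.

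\medskip\noindent
\emph{Capacity} \cite[Theorem 1.1 and Corollary 1.3]{DPR1}. For $a\geq0$ and $T\geq1$,
\begin{equation}\label{eq:caplaw}
\E\big[1-e^{-a^2\capa(\K)/2}\big]=\P(0<\varphi_0<a),\qquad \P(\capa(\K)\geq T)\geq cT^{-1/2}.
\end{equation}

\noindent
\emph{Arm estimates} \cite{CD1,CD2}, see also \cite{DPR2} for $d=3$. Let $\pi_1(r)$ be the probability that $\K$ reaches distance $r$ from $0$. Then
\begin{equation}\label{eq:arm}
\pi_1(r)\leq Cr^{1-D/2}\ \text{ if }d\neq6,\qquad \pi_1(r)\leq r^{-2+o(1)}\ \text{ if }d=6 .
\end{equation}
By the crossing estimate of \cite{CD2}, if $d=3$ and $1\leq n<r$ then
\begin{equation}\label{eq:cross}
\P\big(B(0,n)\text{ is connected to the complement of }U(0,r)\text{ in }\{\varphi\geq0\}\big)\leq C(n/r)^{1/2}.
\end{equation}

\noindent
\emph{Dynkin's isomorphism} \cite[Chapter 8]{MR}. Let $\mu^U_{x,y}$ be the measure on Brownian paths $\gamma$ in $U$ from $x$ to $y$, of total mass $g_U(x,y)$, and let $L^\gamma$ be the field of local times of $\gamma$. For bounded measurable $F$,
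\begin{equation}\label{eq:dynkin}
\E\big[\varphi^U_x\varphi^U_y\,F\big(\tfrac12(\varphi^U)^2\big)\big]=\int\mu^U_{x,y}(d\gamma)\,\E\big[F\big(\tfrac12(\varphi^U)^2+L^\gamma\big)\big].
\end{equation}
By the Ray--Knight theorem, $\{L^\gamma>0\}$ is connected and its closure is the range of $\gamma$; cf.\ \cite{Lupu}.

\medskip
For a cube $U=U(x,R)$ one has $\varphi=\varphi^U+\xi^U$ on $U$, where $\xi^U$ is the harmonic extension of the boundary values. The fields $\varphi^U$ attached to disjoint cubes are independent. For fixed $\eta\in(0,1)$,
\begin{equation}\label{eq:harm}
\P\Big(\max_{B(x,(1-\eta)R)}|\xi^U|>s\Big)\leq C\exp\{-cs^2R^{d-2}\},\qquad s>0 .
\end{equation}
Indeed, $\xi^U$ has variance at most $CR^{2-d}$ on $B(x,(1-\eta/2)R)$. The mean value inequality for harmonic functions then bounds the expected maximum by $CR^{1-d/2}$, and Gaussian concentration gives \eqref{eq:harm}.

We now compare clusters above different levels. A function is harmonic on $\tZ^d$ if it is linear on each cable and discrete harmonic on $\Z^d$. The height $\h$ is an example.

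\begin{Prop}\label{P:tilt}
Let $U$ be $\tZ^d$ or an open cube, let $x\in U$ be a vertex, and let $f$ be harmonic. Write $\K^f$ for the cluster of $x$ in $\{\varphi^U>f\}$, and $\mathcal B^f$ for the event that it is a non-empty compact subset of $U$. For every measurable $F\geq0$,
\begin{equation}\label{eq:tilt}
\E\big[F(\K^f)1_{\mathcal B^f}\big]=\E\big[F(\K^0)e^{-\capa^U_f(\K^0)/2}1_{\mathcal B^0}\big].
\end{equation}
\end{Prop}

\begin{proof}
Let $V\ni x$ be open, with finite boundary and with compact closure in $U$. Let $u$ be the minimiser for $\capa_f^U(\overline V)$. It is harmonic on $U\setminus\overline V$ and equals $f$ on $\overline V$. Since $f$ is harmonic, $u=G_U\mu$ for a signed measure $\mu$ carried by $\partial V$.

The functional $\Psi(\varphi^U)=F(\K^0)1\{\emptyset\neq\K^0\subset V\}$ depends only on the field on $\overline V$. The Cameron--Martin formula therefore gives
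\[
\E\big[F(\K^f)1\{\emptyset\neq\K^f\subset V\}\big]=\E[\Psi(\varphi^U-u)]=\E\big[\Psi(\varphi^U)e^{-\langle\mu,\varphi^U\rangle-\En(u)/2}\big].
\]
Condition on $\K^0=K\subset V$. The set $K$ misses the support of $\mu$, so by the Markov property $\langle\mu,\varphi^U\rangle$ is a centred Gaussian variable of variance $\langle\mu,G_{U\setminus K}\mu\rangle$. By \eqref{eq:pyth}, the conditional expectation of the exponential is $e^{-\capa_u^U(K)/2}$, which equals $e^{-\capa^U_f(K)/2}$. Let $V\uparrow U$.
\end{proof}

Divide $F(K)$ by the number of vertices of $K$ and sum over $x$. This shows that \eqref{eq:tilt} remains true when both sides are summed over all compact clusters containing a vertex.

\section{The density profile}\label{S:profile}

\begin{proof}[Proof of Theorem~\ref{T:profile}, except for \eqref{eq:ptail}]
Apply Proposition~\ref{P:tilt} with $U=\tZ^d$, $F=1$ and $f=(z+\h)/N$. Since $\K$ is bounded, this gives \eqref{eq:formula}. One has $\capa_{-z+\h}=\capa_{z-\h}$, and the law of $\K$ is invariant under reflection of the first coordinate. So the expectation in \eqref{eq:formula} is even in $z$, and \eqref{eq:reflection} follows. Taking $z=0$, we also obtain
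\begin{equation}\label{eq:p0}
p_N(0)=\E\big[1-e^{-Q(\K)/2N^2}\big].
\end{equation}
In the rest of the proof, $r=\lceil\ell\rceil$. Note that $r^D\geq N^2$, and that $r^{1-D/2}$ is of order $\ell/N$.

We begin with the upper bound. For compact $K\subset B(0,r)$,
\begin{equation}\label{eq:Qupper}
Q(K)\leq Cr^2\capa(K).
\end{equation}
To see this, let $e_K$ be the equilibrium measure of $K$ and $h_K=Ge_K\leq1$ its potential. Let $\zeta(x)=x_1\min\{1,(2-|x|_\infty/r)_+\}$. Then $\zeta h_K=\h$ on $K$, and
\[
\En(\zeta h_K)\leq Cr^2\En(h_K)+C\int_{B(0,2r)}h_K\leq Cr^2\capa(K),
\]
because $\int_{B(0,2r)}g(\cdot,y)\leq Cr^2$ for all $y$. From \eqref{eq:p0}, \eqref{eq:Qupper} and \eqref{eq:caplaw} we get
\[
p_N(0)\leq\pi_1(r)+Cr/N .
\]
By \eqref{eq:arm} this is at most $C\ell/N$ if $d\neq6$, and at most $N^{-2/3+o(1)}$ if $d=6$. For $z\geq1$ the level $(z+\h)/N$ is non-negative on $B(0,z)$, so $p_N(z)\leq\pi_1(\lfloor z\rfloor)$. Together with monotonicity, these bounds give \eqref{eq:pupper}.

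We turn to the lower bound, and first claim that for a large constant $A$,
\begin{equation}\label{eq:far}
\P\big(\capa(\K\setminus U(0,r))\geq Ar^{D-2}\big)\geq cr^{1-D/2}.
\end{equation}
By \eqref{eq:caplaw}, the event $\{\capa(\K)\geq2Ar^{D-2}\}$ has probability at least $c'A^{-1/2}r^{1-D/2}$, with $c'$ independent of $A$. If $d\leq6$, then $\capa(B(0,r))\leq Ar^{D-2}$ for large $A$, and \eqref{eq:far} follows by subadditivity. If $d\geq7$, then
\[
\E[\capa(\K\cap B(0,r))]\leq C\,\E[|\K\cap B(0,r)\cap\Z^d|]\leq Cr^2 .
\]
So this capacity exceeds $Ar^4$ with probability at most $CA^{-1}r^{-2}$, and \eqref{eq:far} follows again for large $A$.

Let $Q_i(\K)$ be the energy associated with the $i$-th coordinate function, and $u_i$ the minimiser. The function $\sum_i|u_i|$ is at least $r$ on $\K\setminus U(0,r)$, so
\[
r^2\capa(\K\setminus U(0,r))\leq d\sum_{i=1}^dQ_i(\K).
\]
The variables $Q_i(\K)$ all have the law of $Q(\K)$. Hence \eqref{eq:far} gives $\P(Q(\K)\geq cN^2)\geq c\ell/N$, and \eqref{eq:p0} gives $p_N(0)\geq c\ell/N$. For $z\geq0$, \eqref{eq:reflection} and monotonicity imply $p_N(z)\geq p_N(0)-Cz/N$. This proves \eqref{eq:plower}.
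\end{proof}

\section{The energy of long critical clusters}\label{S:energy}

In this section $x$ is a vertex, $r$ is a positive integer, and $U$ is $\tZ^d$ or an open cube containing $B(x,r)$. Write $\widehat\K$ for the sign cluster of $x$ for $\varphi^U$. We bound
\[
\tau(x,r,q)=\P\big(\widehat\K\text{ reaches distance $r$ from $x$ and }Q(\widehat\K)\leq q\big),
\]
uniformly in $U$. Let $X$ be an independent Brownian motion on $\tZ^d$, started at $x$ and stopped when it reaches distance $r$. Let $\Gamma$ be the closure of the union of its range and of the components of $\{\varphi^U\neq0\}$ that it meets.

\begin{Lem}\label{L:dynkin}
For all $q>0$, one has $\tau(x,r,q)\leq Cr^{d-1}\P(Q(\Gamma)\leq q)^{1/3}$.
\end{Lem}

\begin{proof}
Fix a vertex $y$ with $|y-x|_\infty=r$, and let $\Theta=\{y\in\widehat\K,\ Q(\widehat\K)\leq q\}$. This event is determined by $(\varphi^U)^2$, and almost surely $\varphi^U_x\varphi^U_y>0$ on it. Apply \eqref{eq:dynkin} to its indicator.

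Under $\mu^U_{x,y}$, the part of $\gamma$ up to the time $T$ at which it reaches distance $r$ has the law of $X$, weighted by $g_U(X_T,y)\leq g(0,0)$. The cluster of $x$ in $\{\frac12(\varphi^U)^2+L^\gamma>0\}$ contains the corresponding set $\Gamma$. Since $Q$ is increasing,
\[
\E\big[|\varphi^U_x\varphi^U_y|1_\Theta\big]\leq g(0,0)\,\P(Q(\Gamma)\leq q).
\]
The variables $\varphi^U_x$ and $\varphi^U_y$ have variance at least $1$. Therefore $\P(\Theta)\leq Cs+Cs^{-2}\P(Q(\Gamma)\leq q)$ for every $s>0$. Optimise over $s$ and sum over $y$.
\end{proof}

When $d\geq5$, most of the energy of $\Gamma$ comes from the clusters attached to the path. The next lemma shows that a single piece of the path picks up enough of them.

\begin{Lem}\label{L:piece}
Fix $\eta\in(0,1)$ and let $V=U(0,2L)$. Run a Brownian motion from $0$ until it leaves $V$, independently of $\varphi^V$. Let $S$ be the closure of the union of its range and of the components of $\{\varphi^V\neq0\}$ that it meets. For all large integers $L$,
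\[
\P\big(\capa(S)\geq L^{D-2-\eta}\big)\geq\tfrac12 .
\]
\end{Lem}

\begin{proof}
Let $T=L^{D-2-\eta}$. Let $e$ be the equilibrium measure of $B(0,L)$ relative to $V$, and $u=G_Ve\leq1$ its potential. By the last exit decomposition, $\sum_ye(y)\mu^V_{0,y}$ is the law of Brownian motion from $0$, killed at its last visit to $B(0,L)$ before it leaves $V$. Let $K$ be the sign cluster of $0$ for $\varphi^V$, and $Y=\langle e,|\varphi^V|1_K\rangle$. Apply \eqref{eq:dynkin} to the indicator of $\{y\in K,\ \capa(K)\leq T\}$, and sum against $e(y)$. This gives
\begin{equation}\label{eq:sizebias}
\P(\capa(S)\leq T)\leq\E\big[|\varphi^V_0|\,Y\,1\{\capa(K)\leq T\}\big].
\end{equation}

We show that $Y$ is at most of order $\sqrt T$ on the last event. With $h_K=Ge_K$ as in Section~\ref{S:profile}, the function $uh_K$ belongs to $H_0(V)$ and equals $u$ on $K$. Expanding the square,
\[
\capa_u^V(K)\leq\En(uh_K)=\frac1{2d}\int u^2|h_K'|^2+\langle e,uh_K^2\rangle\leq\capa(K)+\langle e_K,Ge\rangle .
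\]
The mass of $e$ is at most $CL^{d-2}$, and its support is at distance $L$ from $\partial V$. Hence $Ge\leq G_Ve+C\leq C$, and
\begin{equation}\label{eq:capu}
\capa_u^V(K)\leq C\capa(K).
\end{equation}
For every real $\lambda$, the variable $\exp\{\lambda\langle e,\varphi^V\rangle-\lambda^2\En(u)/2\}$ has mean one. Condition on $K$ and on the field on $K$, use \eqref{eq:pyth}, and average over the sign of $\lambda$. This yields
\[
\E\big[\cosh(\lambda Y)\,e^{-\lambda^2\capa^V_u(K)/2}\big]=1 .
\]
With $\lambda=T^{-1/2}$ and \eqref{eq:capu}, we get $\E[e^{Y/\sqrt T}1\{\capa(K)\leq T\}]\leq C$.

Finally, $Y>0$ only if $K$ reaches distance $L$, which has probability at most $2\pi_1(L)$. By H\"older's inequality, the right-hand side of \eqref{eq:sizebias} is at most $C(\varepsilon)\sqrt T\,\pi_1(L)^{1-\varepsilon}$ for every $\varepsilon>0$. For small $\varepsilon$ this tends to zero, by \eqref{eq:arm}.
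\end{proof}

\begin{Prop}[$d\geq3$]\label{P:thick}
For fixed $\eta\in(0,1)$, one has $\tau(x,r,r^{D-\eta})\leq C\exp\{-r^c\}$.
\end{Prop}

\begin{proof}
We may assume that $r$ is large. Let $L=\lfloor r^{1-\eta/8}\rfloor$, and realise the sign clusters of $\varphi^U$ by a loop soup. For $0\leq i\leq r/(11L)-1$, we make the following trial when $X$ first reaches distance $11iL$ from $x$, at a vertex $v_i$.

First run $X$ until it leaves $U(v_i,3L)$, at a vertex $w_i$. By symmetry, $|\h(w_i)|\geq3L$ with probability at least $1/2d$. Then run $X$ until it leaves $U(w_i,2L)$. Form the set $S_i$ of Lemma~\ref{L:piece} from this piece of path and the loops contained in $U(w_i,2L)$. The trial succeeds if $|\h(w_i)|\geq3L$ and $\capa(S_i)\geq L^{D-2-\eta/8}$.

Each trial ends before the next one begins, and the cubes $U(w_i,2L)$ are disjoint subsets of $B(x,r)$. Thus, given the previous trials, each one succeeds with probability at least $1/4d$. If trial $i$ succeeds, then $|\h|\geq L$ on $S_i\subset\Gamma$, and \eqref{eq:Qlower} gives $Q(\Gamma)\geq L^{D-\eta/8}>r^{D-\eta}$. So $\P(Q(\Gamma)\leq r^{D-\eta})\leq e^{-cr/L}$, and Lemma~\ref{L:dynkin} concludes the proof.
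\end{proof}

In dimension three we need the optimal constant. Recall that
\begin{equation}\label{eq:green}
g(x,y)\sim\frac{3}{2\pi|x-y|}\quad\text{as }|x-y|\to\infty,
\end{equation}
where $|\cdot|$ is the Euclidean norm.

\begin{Prop}[$d=3$]\label{P:thick3}
Fix $\eta\in(0,1)$. If $|x_1|\geq r$ and $M$ is an integer with $C\leq M\leq\sqrt r$, then
\[
\tau\Big(x,r,(1-\eta)\frac{\pi r^3}{9\log M}\Big)\leq Cr^2e^{-cM}.
\]
\end{Prop}

\begin{proof}
By symmetry, assume that $x_1\geq r$. We only use the vertices visited by $X$, which form the range of a simple random walk $(Z_n)$. Let $L=\lfloor r/M\rfloor$. For $0\leq i<M$, let $R_i$ be the set of vertices visited from the first time the walk is at $\ell^\infty$-distance $iL$ from $x$, until it has moved a further $\ell^\infty$-distance $\lfloor L/3\rfloor$. Up to translations, these sets are independent and identically distributed. Moreover,
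\begin{equation}\label{eq:pieces}
\operatorname{dist}(R_i,R_j)\geq(|i-j|-\tfrac23)L,\qquad \h\geq w_i:=(M-i-1)L\ \text{ on }R_i .
\end{equation}

Let $\varepsilon>0$ be small in terms of $\eta$. Call $i$ good if $\capa(R_i)\geq\delta L$. For small $\delta=\delta(\varepsilon)$ and large $L$, this has probability at least $1-\varepsilon/2$. Indeed, a walk of $n=\lfloor sL^2\rfloor$ steps moves less than $\lfloor L/3\rfloor$ with probability at least $1-Cs$. Its range has capacity at least $n^2/\sum_{j,k<n}g(Z_j,Z_k)$, and the denominator has expectation at most $Cn^{3/2}$. Consequently, with probability at least $1-e^{-cM}$, all but at most $\varepsilon M$ indices are good.

On this event, let $\mu=\sum_{i\text{ good}}w_i\,e_{R_i}/\capa(R_i)$ and $\Sigma=\sum_{i\text{ good}}w_i^2$. For large $M$,
\[
\langle\mu,\h\rangle\geq\Sigma\geq(\tfrac13-2\varepsilon)L^2M^3 .
\]
Use $w_iw_j\leq(w_i^2+w_j^2)/2$ together with \eqref{eq:green} and \eqref{eq:pieces}. For large $M$, and hence large $L$, this gives
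\[
\langle\mu,G\mu\rangle\leq\Sigma\Big(\frac1{\delta L}+2\sum_{k=1}^{M}\frac{3(1+\varepsilon)}{2\pi(k-2/3)L}\Big)\leq(1+2\varepsilon)\,\Sigma\,\frac{3\log M}{\pi L}.
\]
By \eqref{eq:Qlower},
\[
Q(\Gamma)\geq\frac{1-6\varepsilon}{1+2\varepsilon}\cdot\frac{\pi(LM)^3}{9\log M}.
\]
Since $LM\geq r-\sqrt r$, the claim follows from Lemma~\ref{L:dynkin}.
\end{proof}

\section{Connectivity upper bounds}\label{S:upper}

We now transfer the estimates of Section~\ref{S:energy} to sloped levels.

\begin{Prop}[$d\geq3$]\label{P:bounded}
Fix $\delta>0$. Let $r\geq\ell N^\delta/8$ be an integer, $\sigma\in[\frac12,1]$ and $x\in\Z^d$. Let $U$ be $\tZ^d$ or an open cube containing $B(x,r)$. The probability that the cluster of $x$ in $\{\varphi^U>\sigma\h/N\}$ is compact in $U$ and reaches distance $r$ from $x$ is at most $C\exp\{-r^c\}$.
\end{Prop}

\begin{proof}
One has $\capa^U_{\sigma\h/N}\geq Q/4N^2$. By Proposition~\ref{P:tilt}, the probability is thus at most
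\[
\exp\{-r^{D-\eta}/8N^2\}+\tau(x,r,r^{D-\eta}).
\]
The assumption on $r$ gives $N^2\leq(8r)^{2D/(2+\delta D)}$. Choose $\eta$ small in terms of $\delta$, and apply Proposition~\ref{P:thick}.
\end{proof}

Unbounded clusters are not covered by Proposition~\ref{P:tilt}. We make them compact by passing to a cube on which the level is positive.

\begin{proof}[Proof of \eqref{eq:ptail}]
We may assume that $z\geq\ell N^\delta$ is a large integer. Let $x$ be a vertex of height $z$, and set $U=U(x,\lfloor z/2\rfloor)$ and $r=\lfloor z/4\rfloor$. On $\overline U$ one has $\h\geq z/2$. By \eqref{eq:harm}, except with probability $C\exp\{-cz^d/N^2\}$, we have $|\xi^U|\leq z/4N\leq\h/2N$ on $B(x,r)$.

If this holds and $x\in\mathcal C_N$, then the cluster of $x$ in $\{\varphi^U>\h/2N\}$ reaches distance $r$. It is compact in $U$, because $\varphi^U$ vanishes on $\partial U$ while $\h$ is positive there. The claim follows from Proposition~\ref{P:bounded} and the bound $z^d/N^2\geq z^c$.
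\end{proof}

For the sharp estimates in dimension three, set
\begin{equation}\label{eq:zN}
z_N(\beta)=\Big(\frac{18\beta}{\pi}N^2\log N\log\log N\Big)^{1/3},\qquad\beta>0 .
\end{equation}

\begin{Prop}[$d=3$]\label{P:bounded3}
Fix $\beta>0$ and $\sigma\in[\frac12,1]$. Let $r\in[z_N(\beta),N]$ be an integer and $\Lambda$ a cube of radius at most $r$. Let $U$ be $\tZ^3$ or an open cube containing $B(x,r)$ for all vertices $x\in\Lambda$. Call a cluster \emph{long} if it contains a vertex $x\in\Lambda$ with $|x_1|\geq r$ and reaches distance $r$ from it. Then, uniformly in $r$, $\Lambda$ and $U$,
\[
\P\big(\{\varphi^U>\sigma\h/N\}\text{ has a long cluster which is compact in }U\big)\leq N^{-\sigma^2\beta+o(1)}.
\]
\end{Prop}

\begin{proof}
We first show that the expected number of long sign clusters of $\varphi^U$ is bounded. By \eqref{eq:cross}, we can fix $\varepsilon\in(0,\frac14)$ with the following property, where $n=\lfloor\varepsilon r\rfloor$: for every vertex $v$, the probability that some sign cluster joins $B(v,n)$ to the complement of $U(v,\lfloor r/2\rfloor)$ is at most $1/2$. The same bound then holds in every subdomain.

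Reveal the sign clusters of the vertices of $B(v,n)$ one after the other. After each step, the field in the complement is again a free field with zero boundary condition. So the number of clusters which make the crossing is at least $k$ with probability at most $2^{-k}$. A bounded number of cubes $B(v,n)$ cover $\Lambda$, and every long cluster makes the crossing for one of them. This proves the claim.

Now let $\eta\in(0,1)$, $M=\lfloor\log N\log\log N\rfloor$ and $q=(1-\eta)\pi r^3/(9\log M)$. Apply Proposition~\ref{P:tilt}, summed over clusters, and split according to whether $Q>q$. The expected number of long compact clusters of $\{\varphi^U>\sigma\h/N\}$ is at most
\[
C\exp\Big\{-\frac{\sigma^2q}{2N^2}\Big\}+\sum_{x\in\Lambda\cap\Z^3,\ |x_1|\geq r}\tau(x,r,q).
\]
The sum is negligible by Proposition~\ref{P:thick3}, because $M/\log N\to\infty$. Since $\log M\sim\log\log N$, the first term is at most $N^{-(1-\eta)\sigma^2\beta+o(1)}$. Let $\eta\downarrow0$.
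\end{proof}

\section{Connectivity lower bounds in dimension three}\label{S:lower}

We construct a path reaching height $z_N(\beta)$ at cost $N^{-\beta}$, up to an arbitrarily small error in the exponent. As in \cite{GRS} and \cite[Sections 6--8]{DPR1}, we shift the field along a thin tube. Here the shift varies along the tube.

We need two facts about the interlacement set $\mathcal I^u\subset\tZ^3$, which satisfies $\P(\mathcal I^u\cap K=\emptyset)=e^{-u\capa(K)}$. First, by \cite{Szn,Lupu} it can be coupled with $\varphi$ so that
\begin{equation}\label{eq:isom}
\mathcal I^{b^2/2}\subset\{\varphi\geq-b\}.
\end{equation}
Second, by \cite[Theorem 5.1]{DPR1} there is an integer $\lambda>1$ such that, for $u\in(0,1]$ and $L\geq1$,
\begin{equation}\label{eq:locuniq}
\P\big(\text{all vertices of }\mathcal I^u\cap B(0,L)\text{ are connected in }\mathcal I^u\cap B(0,\lambda L)\big)\geq1-Ce^{-c(uL)^{1/3}}.
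\end{equation}

\begin{Prop}\label{P:finger}
Fix $\beta>0$, an integer $A\geq1$ and $\eta\in(0,\frac14)$. Let $z=\lceil z_N(\beta)\rceil$ and $b=\eta z/N$. Let $E$ be the event that some path in $B(0,2Az)\cap\{\varphi\geq\h/N+3b\}$ joins a vertex of height at least $z$ to a vertex of height at most $-Az$. Then, for large $N$,
\[
\P(E)\geq N^{-(1+C_A\eta)\beta},
\]
where $C_A$ depends only on $A$.
\end{Prop}

\begin{proof}
Let $t=z^3/N^2$ and $L=\lceil b^{-2}(\log t)^6\rceil$. Then $t\to\infty$ and $z/L\sim\eta^2t/(\log t)^6$. In particular $\log(z/L)\sim\log t$. For $j=1,2$, define the tubes
\[
\mathsf T_j=\{x\in\tZ^3:\ -(A+j\eta)z\leq x_1\leq(1+j\eta)z,\ |x_2|,|x_3|\leq\lambda L\}.
\]

Consider the points $v_k=(k\lfloor L/2\rfloor,0,0)$ with height in $[-Az-2L,z+2L]$. There are at most $Ct$ of them. Take $u=b^2/2$, so that $uL\geq(\log t)^6/2$. With probability tending to one, $\mathcal I^u$ contains a vertex of each $B(v_k,L/2)$, and the event in \eqref{eq:locuniq} occurs around each $v_k$. Since $B(v_{k+1},L/2)\subset B(v_k,L)$, all these vertices are then connected. By \eqref{eq:isom}, for large $N$,
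\begin{equation}\label{eq:tubepath}
\P\left(\begin{array}{c}\text{a path of edges in }\mathsf T_1\cap\{\varphi\geq-b\}\\ \text{joins }\{\h\geq z\}\text{ to }\{\h\leq-Az\}\end{array}\right)\geq\frac12 .
\end{equation}

We now define the shift. Let $w(s)=s_+/N+4b$ and $\kappa=(1+\eta)\pi/(3\log t)$. Let $\mu$ be the measure on the vertices of $\mathsf T_2$ which spreads mass $\kappa w(s)$ uniformly over the slice of height $s$. On the relevant range, $4b\leq w\leq Cb$, and $w(s')\sim w(s)$ uniformly when $|s-s'|\leq z/\log t$.

Fix a vertex $x\in\mathsf T_2$. A slice whose height differs from $x_1$ by $k$ contributes at most $C\kappa b/(k\vee L)$ to $G\mu(x)$. Hence the slices with $k\leq L\log t$ or $k\geq z/\log t$ contribute $O(\kappa b\log\log t)=o(b)$ in total. By \eqref{eq:green}, each other slice contributes $(1+o(1))\,3\kappa w(x_1)/(2\pi k)$. There are at most two slices for each such $k$, and exactly two if $x\in\mathsf T_1$. Therefore, uniformly in $x$,
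\begin{equation}\label{eq:potential}
G\mu(x)\leq(1+\eta+o(1))\,w(x_1),\quad\text{with equality if }x\in\mathsf T_1 .
\end{equation}
Both $G\mu$ and $\h$ are linear on cables. So for large $N$ we have $G\mu\geq\h/N+4b$ on all edges contained in $\mathsf T_1$, and \eqref{eq:tubepath} gives $\P(\varphi+G\mu\in E)\geq\frac12$.

It remains to compute the cost $J=\langle\mu,G\mu\rangle$ of the shift. The sum of $w(s)^2$ over the slices of $\mathsf T_2$ is at most $(\frac13+C_A\eta)t$ for large $N$. By \eqref{eq:potential} and \eqref{eq:zN}, increasing $C_A$ as needed,
\[
\frac J2\leq(1+C_A\eta)\frac{\pi t}{18\log t}=(1+C_A\eta+o(1))\,\beta\log N .
\]
By Chebyshev's inequality, $\P(\langle\mu,\varphi\rangle>2\sqrt J)\leq\frac14$. The Cameron--Martin formula then gives
\[
\P(E)=\E\big[1\{\varphi+G\mu\in E\}\,e^{-\langle\mu,\varphi\rangle-J/2}\big]\geq\tfrac14e^{-2\sqrt J-J/2},
\]
which proves the claim.
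\end{proof}

\section{Denouement}\label{S:end}

Write $\mathsf W=\{x\in\tZ^d:|x_i|\leq N\text{ for }2\leq i\leq d\}$ for the column over the window. Both lower bounds on $H_N$ are proved in the same way. We find a long path in one of many disjoint cubes, and then use Section~\ref{S:upper} to see that its cluster cannot be bounded.

\begin{proof}[Proof of Theorem~\ref{T:front}]
By \eqref{eq:ptail},
\[
\P(H_N>\ell N^\delta)\leq(2N+1)^{d-1}\sum_{z>\ell N^\delta}p_N(z)\longrightarrow0 .
\]

For the lower bound, let $z=\lfloor c_1\ell/3\rfloor$, $b=z/N$ and $R=\lceil\ell N^{\delta'}\rceil$, where $\delta'>0$ is small. Choose at least $c(N/R)^{d-1}$ vertices $v_j\in\mathsf W$ of height $z$ such that the cubes $U_j=U(v_j,2R)$ are disjoint. Since $\ell^d\geq N^2$, one has $b^2R^{d-2}\geq cN^{\delta'}$. So by \eqref{eq:harm}, outside an event of negligible probability,
\begin{equation}\label{eq:allharm}
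|\xi^{U_j}|\leq b\ \text{ on }B(v_j,R),\ \text{ for all }j .
\end{equation}

Let $E_j$ be the event that the cluster of $v_j$ in $\{\varphi^{U_j}>\h/N+b\}$ reaches distance $R$. These events are independent. By \eqref{eq:allharm} and \eqref{eq:plower}, each has probability at least $p_N(3z)$ minus a negligible term, hence at least $c\ell/N$. For small $\delta'$,
\[
(N/R)^{d-1}\,\ell/N\geq c(N/\ell)^{d-2}N^{-(d-1)\delta'}\longrightarrow\infty,
\]
so some $E_j$ occurs with probability tending to one. On \eqref{eq:allharm}, the cluster of this $v_j$ in $\{\varphi>\h/N\}$ reaches distance $R$. By Proposition~\ref{P:bounded} with $U=\tZ^d$, the probability that some $v_j$ has a bounded cluster reaching distance $R$ is negligible. Thus $\P(H_N\geq z)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
By \eqref{eq:zN}, we must show that $H_N/z_N(2/3)\to1$ in probability.

\emph{Upper bound.} Fix $\beta>2/3$ and small $\eta,\delta>0$. Let $z=\lceil z_N(\beta)\rceil$, let $v$ be a vertex of height $z$, and set
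\[
\Lambda=B(v,\lfloor\eta z\rfloor),\qquad r=\lceil(1-3\eta)z\rceil,\qquad U=U(v,\lfloor(1-\eta)z\rfloor).
\]
Then $\h\geq\eta z$ on $\overline U$ and $\h\geq r$ on $\Lambda$. We have $z^3/(N^2\log N)\to\infty$. So by \eqref{eq:harm}, outside an event of negligible probability, $|\xi^U|\leq\eta^2z/N\leq\eta\h/N$ on $B(v,\eta z+r)$.

Suppose that this holds and that $\mathcal C_N$ contains a vertex $x\in\Lambda$. Then the cluster of $x$ in $\{\varphi^U>(1-\eta)\h/N\}$ reaches distance $r$. It is compact in $U$, since $\h>0$ on $\partial U$. As $r\geq z_N((1-3\eta)^3\beta)$, Proposition~\ref{P:bounded3} gives
\begin{equation}\label{eq:onebox}
\P(\mathcal C_N\text{ contains a vertex of }\Lambda)\leq N^{-(1-\eta)^2(1-3\eta)^3\beta+o(1)}.
\end{equation}
By monotonicity in the level, \eqref{eq:onebox} also holds for translates of $\Lambda$ centred at larger heights. The part of $\mathsf W$ with height in $[z,\ell N^\delta]$ is covered by $N^{2/3+\delta+o(1)}$ such translates. Heights above $\ell N^\delta$ are excluded by Theorem~\ref{T:front}. For small $\eta$ and $\delta$, a union bound gives $\P(H_N\geq z)\to0$.

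\emph{Lower bound.} Fix $\beta\in(0,2/3)$. Choose an integer $A$ with $A^3\beta>3$, and then $\eta\in(0,\frac14)$ with $(1+C_A\eta)\beta<2/3$. Let $z$ and $b$ be as in Proposition~\ref{P:finger}. The column $\mathsf W$ contains $N^{2/3-o(1)}$ disjoint cubes $U_j=U(v_j,4Az)$ with centres at height $0$. By \eqref{eq:harm}, outside an event of negligible probability, $|\xi^{U_j}|\leq b$ on $B(v_j,2Az)$ for all $j$.

Let $E_j$ be the event that some path in $B(v_j,2Az)\cap\{\varphi^{U_j}\geq\h/N+2b\}$ joins a vertex of height at least $z$ to a vertex of height at most $-Az$. These events are independent. By Proposition~\ref{P:finger}, each has probability at least $\frac12N^{-(1+C_A\eta)\beta}$ for large $N$. So one of them occurs with probability tending to one, and the corresponding path lies in $\mathsf W\cap\{\varphi>\h/N\}$.

Let $x$ be the lower endpoint of this path and $r=Az\geq z_N(A^3\beta)$. Then $x\in B(0,N)$ and $|x_1|\geq r$, and the cluster of $x$ reaches distance $r$. Cover $B(0,N)$ by at most $N^2$ cubes of radius $r$, and apply Proposition~\ref{P:bounded3} with $U=\tZ^3$ and $\sigma=1$. The probability that there is a bounded cluster of this kind is at most $N^{2-A^3\beta+o(1)}$, which tends to zero. Hence, with probability tending to one, the path lies in $\mathcal C_N$ and $H_N\geq z_N(\beta)$.
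\end{proof}

\end{document}
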